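\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sl}{\mathfrak{S}_{\mathrm{left}}}
\newcommand{\Sr}{\mathfrak{S}_{\mathrm{right}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\intr}{int}

\title{Admissible sections and the universal circle of a depth-one foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FF$ be a taut depth-one foliation of a closed atoroidal 3-manifold, transverse to a pseudo-Anosov flow without perfect fits. We give a short proof of Huang's theorem that the universal circle built from leftmost sections is isomorphic to the ideal boundary of the flow space. We show that every continuous section of the circle bundle at infinity that crosses no marker comes from exactly one point of that boundary, so the leftmost rule never has to be followed.
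\end{abstract}

\maketitle

\section{Introduction}

A taut foliation of a closed atoroidal 3-manifold $M$ gives an action of $\pi_1(M)$ on a circle, and so does a pseudo-Anosov flow. For a fibration and its suspension flow the two actions agree, since both circles bound the universal cover of a fiber. Huang \cite{Hua} proved that they also agree for a depth-one foliation and a transverse flow without perfect fits. This paper derives his theorem in a few pages from basic facts about the flow space.

We call a foliation $\FF$ \textbf{depth-one} if it has finitely many compact leaves and fibers their complement over the circle, with noncompact fibers. Each leaf $\lambda$ of the lifted foliation $\wt\FF$ of $\wt M$ has a circle at infinity $\partial_\infty\lambda$, and these circles form a bundle $E_\infty$ over the leaf space $\Lambda$. Following Thurston, Calegari and Dunfield \cite{CD} single out certain arcs in $E_\infty$, the ends of markers. A continuous section that crosses none of them is \textbf{admissible}. The leftmost sections are particular admissible sections, and their completion is the universal circle $\Sl$. Evaluation at $\lambda$ gives its structure map $U_\lambda:\Sl\to\partial_\infty\lambda$.

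The flow space $\OO$ of a pseudo-Anosov flow $\phi$ is a plane, with an ideal circle $\partial\OO$ constructed by Fenley \cite{Fen12}. If $\phi$ is transverse to $\FF$, then each leaf $\lambda$ projects to an open subset of $\OO$, its shadow. The inverse of this projection induces a monotone map $I_\lambda:\partial\OO\to\partial_\infty\lambda$, which we construct in Section~\ref{sec:shadows}.

\begin{thm}[Huang]\label{thm:main}
Suppose that $\FF$ is a taut depth-one foliation of a closed atoroidal 3-manifold $M$, and that $\phi$ is a pseudo-Anosov flow without perfect fits transverse to $\FF$. There is a $\pi_1(M)$-equivariant homeomorphism $T:\Sl\to\partial\OO$ such that $I_\lambda\circ T=U_\lambda$ for every leaf $\lambda$ of $\wt\FF$.
\end{thm}

For $z\in\partial\OO$, let $\sigma_z$ be the section $\lambda\mapsto I_\lambda(z)$. We deduce Theorem~\ref{thm:main} from a statement about all admissible sections.

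\begin{thm}\label{thm:sections}
Under the same hypotheses, every admissible section of $E_\infty$ equals $\sigma_z$ for exactly one $z\in\partial\OO$.
\end{thm}

The idea is as follows. Over a lift of a fibered piece of $M$, the translates of a single marker force an admissible section to agree with some $\sigma_z$. Suppose that two such sections $\sigma_z$ and $\sigma_{z'}$ meet over a leaf $\lambda$. Then one stable or unstable line cuts $z$ and $z'$ off from the shadow of $\lambda$. The orbits behind this line all lie on one side of $\lambda$, so $\sigma_z=\sigma_{z'}$ everywhere on the other side. Hence one of the two points serves on both sides, and compactness of $\partial\OO$ gives a point that serves everywhere.

Since the leftmost rule plays no part, the argument also gives Huang's result on the circle $\Sr$ of rightmost sections.

\begin{cor}\label{cor:right}
The universal circles $\Sl$, $\Sr$ and $\partial\OO$ are isomorphic.
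\end{cor}

Huang's proof treats compact and noncompact leaves separately. It uses the periodicity of the boundary of a shadow \cite{CLR,Fen99}, Fenley's theorem that stable and unstable rays land in $\partial_\infty\lambda$ \cite{Fen09}, and Handel--Miller theory. It then follows each leftmost section through the leaf space. Landry, Minsky and Taylor \cite{LMT} used Fenley's results on rays to construct the maps $I_\lambda$ for every almost transverse taut foliation, and they determined the gaps of these maps; see also \cite{FLT}. Building on that work, Landry and Taylor \cite{LT} showed by induction on depth that a finite depth foliation almost transverse to a pseudo-Anosov flow without perfect fits has only one minimal universal circle. Their theorem is more general than Theorem~\ref{thm:main}.

The proof below uses none of these results. In particular, Propositions~\ref{prop:extension} and~\ref{prop:gaps}, whose content is known from \cite{Hua,LMT,FLT}, receive direct proofs from one elementary estimate, Lemma~\ref{lem:shrink}. Several ideas are borrowed. The dual tree, the use of curves with trivial holonomy, and the constancy of sections over product regions appear in \cite{Hua}, and Lemma~\ref{lem:oneside} is a form of the monotonicity of gaps found there. The trapping argument in Lemma~\ref{lem:continuity} is that of \cite[Section~4]{LMT}. Comparing universal circles through their sets of sections is the approach of Buckminster and Taylor \cite{BT}.

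Section~\ref{sec:prelim} collects background. Section~\ref{sec:shadows} constructs the maps $I_\lambda$. Section~\ref{sec:markers} compares them with markers and finds their gaps, and Section~\ref{sec:conjugacy} proves the theorems.

\section{Preliminaries}\label{sec:prelim}

\begin{conv}
Throughout, $M$, $\FF$ and $\phi$ are as in Theorem~\ref{thm:main}. As in \cite{CD,Hua}, $M$ is connected and oriented, so that left and right make sense. We coorient $\FF$ by the flow and fix a metric in which all leaves are hyperbolic \cite{Can}. Cyclic groups may be trivial. Compact leaves are allowed to be fibers.
\end{conv}

\subsection{Pseudo-Anosov flows}

Let $p:\wt M\to\OO$ be the projection to the space of lifted orbits, which is a plane \cite{FM}. We call a leaf of the stable or unstable foliation of $\OO$ an \textbf{$\OO$-leaf}. Each $\OO$-leaf is a properly embedded line or $n$-prong with cyclic stabilizer in $\pi_1(M)$, and two distinct $\OO$-leaves meet in at most one point; see \cite{BM}. A \textbf{segment}, \textbf{ray} or \textbf{slice} is a properly embedded copy of $[0,1]$, $[0,\infty)$ or $\R$ in an $\OO$-leaf.

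Fenley's compactification $\ol\OO=\OO\cup\partial\OO$ is a closed disk on which $\pi_1(M)$ acts, and every ray has an endpoint in $\partial\OO$. The absence of perfect fits enters through two of his results \cite[Lemma~3.20 and Proposition~3.33]{Fen12}.
\begin{itemize}
\item[(P1)] Two rays with the same endpoint share a subray. In particular, the closure of a slice cuts $\ol\OO$ into two closed disks, which we call \textbf{half-disks}.
\item[(P2)] Every point of $\partial\OO$ has a neighborhood basis in $\ol\OO$ consisting of half-disks.
\end{itemize}
The \textbf{ideal arc} of a half-disk $H$ is $H\cap\partial\OO$, and $\intr H$ denotes the interior of $H$ relative to $\ol\OO$.

\begin{lem}\label{lem:convex}
Let $H$ and $H'$ be half-disks.
\begin{enumerate}
\item A segment or slice with both endpoints outside $H$ is disjoint from $\intr H$.
\item If the ideal arc of $H$ lies in the interior of the ideal arc of $H'$, then $H\subset H'$.
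\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell$ be the slice bounding $H$, and let $\tau$ be as in (1). The set $\tau\cap\ell$ is connected or empty. So each component of $\tau-\ell$ runs to an endpoint of $\tau$, and therefore lies outside $H$. For (2), the slice bounding $H'$ misses $\intr H$ by (1), and $\intr H$ is connected and meets $\intr H'$.
\end{proof}

\subsection{Depth-one foliations}

Each leaf of $\wt\FF$ is a properly embedded plane that separates $\wt M$ and meets each orbit at most once \cite{Nov}. We orient the leaves by projecting them to the oriented plane $\OO$. A leaf is \textbf{type-0} if it covers a compact leaf. The components of the complement of the type-0 leaves are the \textbf{product regions}. We use the following standard description; see \cite{Fen92,CCF}.
\begin{itemize}
\item[(F1)] Each type-0 leaf is adjacent to one product region on each side. The graph $\Lambda^*$ whose vertices are the product regions and whose edges are the type-0 leaves is a tree.
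\item[(F2)] The leaves in a product region $P$ form a copy of $\R$ in $\Lambda$, also denoted by $P$, on which the stabilizer of $P$ acts by translations. An orbit that meets $P$ meets every leaf in $P$.
\end{itemize}
Thus $p(\lambda)=p(P)$ if $\lambda$ is in $P$, and $p(\mu)\subset p(P)$ if $\mu$ is a type-0 leaf adjacent to $P$.

Let $G_\lambda<\pi_1(M)$ be the stabilizer of a leaf $\lambda$, and let $N_\lambda$ be its commutator subgroup. Since $M$ is compact, the injectivity radius of the leaves of $\FF$ is bounded below. So every nontrivial element of $G_\lambda$ is a hyperbolic isometry of $\lambda$.

\begin{lem}\label{lem:groups}
The group $N_\lambda$ is nontrivial, and it fixes each leaf of each product region containing or adjacent to $\lambda$. The group $G_\lambda$ acts minimally on $\partial_\infty\lambda$.
\end{lem}

\begin{proof}
The group $G_\lambda$ acts on each of these regions by translations, so its commutators fix their leaves. If $\lambda$ is type-0, then $G_\lambda$ is a closed hyperbolic surface group and $N_\lambda$ is nonabelian. Otherwise $G_\lambda$ contains $N_\mu$ for a type-0 leaf $\mu$ adjacent to the region containing $\lambda$. In both cases $N_\lambda\neq1$.

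If $x\in\lambda$ and $1\ne g\in N_\lambda$, then $g$ moves all points of $\wt M$ near $x$ a bounded distance within their own leaves. By compactness of $M$, the injectivity radius of the leaves of $\FF$ is bounded above. Hence no half-plane embeds in $\lambda/G_\lambda$. The limit set of $G_\lambda$ is therefore all of $\partial_\infty\lambda$, and the action on it is minimal.
\end{proof}

\section{Shadows at infinity}\label{sec:shadows}

Fix a leaf $\lambda$. The map $p$ takes $\lambda$ homeomorphically onto its \textbf{shadow} $p(\lambda)$. This is an open subset of $\OO$, and the components of its frontier in $\OO$ are slices \cite[Proposition~4.1]{Fen09}. Each of these slices bounds a half-disk disjoint from $p(\lambda)$, which we call a \textbf{cap} of $\lambda$. Let $q_\lambda:\ol\OO\to D_\lambda$ be the quotient map that collapses each cap to a point.

\begin{lem}\label{lem:caps}
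The caps of $\lambda$ are pairwise disjoint and countable in number, and they cover $\OO-p(\lambda)$. Every half-disk that misses $p(\lambda)$ lies in a cap. The space $D_\lambda$ is a closed disk with interior $p(\lambda)$, and $q_\lambda:\partial\OO\to\partial D_\lambda$ is monotone.
\end{lem}

\begin{proof}
Distinct caps are disjoint in $\OO$ because their slices are disjoint and lie in the frontier of the connected set $p(\lambda)$. By (P1) they are disjoint in $\ol\OO$. In any sequence of distinct caps, the ideal arcs subconverge to a point. By (P2) and Lemma~\ref{lem:convex}(2), the caps subconverge to the same point. So only finitely many caps have diameter above a given positive number, and the caps are locally finite in $\OO$. The union of $p(\lambda)$ and the caps therefore meets $\OO$ in an open and closed set, which must be $\OO$. Local finiteness also shows that a connected subset of $\OO-p(\lambda)$ lies in a single cap.

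Now double $\ol\OO$ along $\partial\OO$ and collapse each doubled cap. By Moore's theorem \cite{Moo} the quotient is a sphere. The image of $\partial\OO$ is a Jordan curve in it, and $D_\lambda$ is one of the two disks that this curve bounds.
\end{proof}

\begin{lem}\label{lem:oneside}
Let $H$ be a cap of $\lambda$. There is a side of $\lambda$ in $\wt M$ such that every leaf on that side has a cap containing $H$.
\end{lem}

\begin{proof}
The set $p^{-1}(H\cap\OO)$ is connected and misses $\lambda$, so it lies on one side of $\lambda$. The leaves on the other side miss it, so their shadows miss $H$.
\end{proof}

We now identify $\lambda$ with the interior of $D_\lambda$. This gives $\lambda$ two compactifications, $D_\lambda$ and $\ol\lambda=\lambda\cup\partial_\infty\lambda$, and $G_\lambda$ acts on both. We write $d_\lambda$ for the hyperbolic distance in $\lambda$.

\begin{lem}\label{lem:shrink}
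Let $x_n,x_n'\in\lambda$ with $d_\lambda(x_n,x_n')$ bounded. If $x_n\to w\in\partial D_\lambda$, then $x_n'\to w$.
\end{lem}

\begin{proof}
Every point of $\wt M$ has a neighborhood $B$ that is a product of plaques of $\wt\FF$ and orbit arcs, such that the plaques have diameter at most $1$ and any two points of $p(B)$ are joined in $p(B)$ by at most four segments. By compactness of $M$, there is then a number $k$ such that each $x_n$ is joined to $x_n'$ by a path $c_n\subset\lambda$ of diameter at most $k$, with $p(c_n)$ a concatenation of at most $k$ segments.

Given any subsequence, pass to a further one along which the vertices of $p(c_n)$ converge in $\ol\OO$ and the sets $p(c_n)$ converge to a continuum $K\subset\ol\OO$. The paths $c_n$ leave every compact subset of $\lambda$, so $K$ misses $p(\lambda)$. If $z\in\partial\OO$ is not a limit of vertices, then by (P2) some half-disk neighborhood of $z$ eventually contains no vertex. Lemma~\ref{lem:convex}(1) then gives $z\notin K$. Thus $K$ is covered by the caps and finitely many other points. The set $q_\lambda(K)$ is countable and connected, so it is the single point $w$.
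\end{proof}

\begin{prop}\label{prop:extension}
The identity map of $\lambda$ extends to a continuous map $D_\lambda\to\ol\lambda$. Its restriction $\partial D_\lambda\to\partial_\infty\lambda$ is monotone, that is, it has degree one and connected fibers.
\end{prop}

\begin{proof}
Call $w\in\partial D_\lambda$ \emph{good} if $x$ has a limit in $\ol\lambda$ as $x\in\lambda$ tends to $w$. The extension exists if all points are good.

Suppose that $w$ is not good. Then two sequences in $\lambda$ tend to $w$ and have distinct limits $\xi,\xi'\in\partial_\infty\lambda$. Since $D_\lambda$ is a disk, their $n$th terms can be joined by paths $c_n\subset\lambda$ that converge to $w$. In polar coordinates on $\lambda$ these paths go to infinity. After passing to a subsequence, they all cross the sector over a fixed open arc $A\subset\partial_\infty\lambda-\{\xi,\xi'\}$ from one edge to the other. A path in $\lambda$ that converges to a point of $A$ must meet $c_n$ for all large $n$. Hence:
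\begin{equation}\label{eq:arc}
\text{every path in $\lambda$ converging to a point of $A$ accumulates at $w$ in $D_\lambda$.}
\end{equation}
Let $1\neq g\in G_\lambda$ have a fixed point in $A$. By \eqref{eq:arc} there are points $x_n$ on the axis of $g$ with $x_n\to w$. As $d_\lambda(x_n,gx_n)$ is constant, Lemma~\ref{lem:shrink} gives $gw=w$. By minimality, infinitely many points of $A$ are fixed points of such elements, so the stabilizer of $w$ in $G_\lambda$ is not cyclic. In other words, every point with cyclic stabilizer is good.

Let $w_0$ be the image under $q_\lambda$ of the endpoint of a ray. Its stabilizer preserves an $\OO$-leaf: this is clear if $q_\lambda^{-1}(w_0)$ is a cap, and follows from (P1) otherwise. So this stabilizer is cyclic, and $w_0$ is good. A path $r\subset\lambda$ that converges to $w_0$ in $D_\lambda$ therefore also converges in $\ol\lambda$. By minimality, some translate $hr$ with $h\in G_\lambda$ converges to a point of $A$. Then \eqref{eq:arc} gives $w=hw_0$, so $w$ is good. This contradiction shows that the extension exists.

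The extension is an orientation-preserving homeomorphism on interiors, so its boundary map has degree one. The fiber over $\xi\in\partial_\infty\lambda$ is the nested intersection of the closures in $D_\lambda$ of the hyperbolic half-planes about $\xi$, so it is connected.
\end{proof}

Let $Q_\lambda:\ol\OO\to\ol\lambda$ be the composition of $q_\lambda$ with this extension, and put
\[
I_\lambda=Q_\lambda|_{\partial\OO}:\partial\OO\to\partial_\infty\lambda .
\]
The map $Q_\lambda$ is the unique continuous extension of $(p|_\lambda)^{-1}$ that is constant on each cap. So $I_\lambda$ is the structure map defined in \cite[Section~3]{Hua}. It is monotone, and uniqueness gives $Q_{g\lambda}\circ g=g\circ Q_\lambda$ for all $g\in\pi_1(M)$.

\section{Markers and admissible sections}\label{sec:markers}

We recall what we need from \cite{CD}. Over a transversal to $\wt\FF$, the bundle $E_\infty$ is topologized by identifying a unit vector tangent to a leaf with the endpoint of its geodesic ray. A \textbf{marker} is an embedded band $[0,1]\times[0,\infty)$ in $\wt M$ in which each $\{t\}\times[0,\infty)$ is a geodesic ray in a leaf and each $[0,1]\times\{u\}$ is a transversal shorter than a fixed small constant. The value of that constant will not matter. The endpoints of the rays form a continuous section of $E_\infty$ over an interval, the \textbf{end} of the marker. A continuous section over $\Lambda$ is \textbf{admissible} if it never passes from one side of the end of a marker to the other.

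The set $LS$ of leftmost sections has the following properties \cite[Section~6]{CD}.
\begin{itemize}
\item[(L1)] It is a $\pi_1(M)$-invariant set of admissible sections, and each point of $E_\infty$ lies on at least one of them.
\item[(L2)] It has a cyclic order, in which three sections with distinct values at some leaf are ordered as those values are. The circle $\Sl$ is the completion of $LS$. The action on $\Sl$ and the maps $U_\lambda$ are the continuous extensions of the action on $LS$ and of the maps $s\mapsto s(\lambda)$.
\end{itemize}

We use only one kind of marker. If $g\neq1$ fixes a leaf $\nu$, let $g^+(\nu)\in\partial_\infty\nu$ be its attracting fixed point. By Lemma~\ref{lem:groups}, for $1\ne g\in N_\lambda$ the section $g^+$ is defined on a neighborhood of $\lambda$. The points $g^+(\lambda)$ for such $g$ form a $G_\lambda$-invariant set, so they are dense in $\partial_\infty\lambda$.

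\begin{lem}\label{lem:marker}
Let $1\neq g\in N_\lambda$.
\begin{enumerate}
\item Over a small enough neighborhood of $\lambda$, the section $g^+$ is the end of a marker. In particular, it is continuous there.
\item If the product region $P$ contains or is adjacent to $\lambda$, then there is $z\in\partial\OO$ with $\sigma_z=g^+$ over $P\cup\{\lambda\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the construction of markers from closed geodesics in \cite[Section~5]{CD}, in the case of trivial holonomy. The leafwise metrics vary continuously on compact sets, so the axes of $g$ in the leaves near $\lambda$ vary continuously. They sweep out a band on which $g$ acts cocompactly. The band is therefore uniformly thin over a small neighborhood of $\lambda$, and its forward half is a marker.

For (2), take $y_0\in p(\lambda)\subset p(P)$, and let $y\in\ol\OO$ be an accumulation point of the sequence $g^ny_0$, $n\geq0$. For each $\nu\in P\cup\{\lambda\}$ we have $Q_\nu(g^ny_0)=g^nQ_\nu(y_0)\to g^+(\nu)$. Hence $Q_\nu(y)=g^+(\nu)$, and in particular $y\notin p(P)$. If $y\in\partial\OO$, take $z=y$. Otherwise $y$ lies in a cap $H$ of the leaves of $P$. This cap also misses $p(\lambda)$, so all these maps $Q_\nu$ are constant on $H$. Take $z$ in the ideal arc of $H$.
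\end{proof}

\begin{lem}\label{lem:continuity}
The map $\Lambda\times\partial\OO\to E_\infty$ given by $(\lambda,z)\mapsto I_\lambda(z)$ is continuous.
\end{lem}

\begin{proof}
Fix $(\lambda,z)$. It suffices to let a leaf $\nu$ approach $\lambda$ from one side, and hence through one product region. Choose $g_1,g_2\in N_\lambda$ so that $[g_1^+(\lambda),g_2^+(\lambda)]$ is a short positively oriented arc with $I_\lambda(z)$ in its interior. Let $z_1,z_2$ be the corresponding points from Lemma~\ref{lem:marker}(2). By monotonicity, $[z_1,z_2]$ is a neighborhood of $z$. For $\nu$ near $\lambda$ the points $g_1^+(\nu)$ and $g_2^+(\nu)$ are distinct, so the monotone map $I_\nu$ takes $[z_1,z_2]$ onto $[g_1^+(\nu),g_2^+(\nu)]$. By Lemma~\ref{lem:marker}(1), this arc converges to the chosen short arc as $\nu\to\lambda$.
\end{proof}

\begin{prop}\label{prop:gaps}
The map $D_\lambda\to\ol\lambda$ is a homeomorphism. Equivalently, two distinct points of $\partial\OO$ have the same image under $I_\lambda$ if and only if they lie in a common cap of $\lambda$.
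\end{prop}

\begin{proof}
We first find a constant $C$ with the following property. For every leaf $\lambda$ and every $x\in\lambda$, there are slices $\ell_1,\ell_2$ that meet the shadow of the ball $B_\lambda(x,C)$ and satisfy
\begin{equation}\label{eq:apart}
I_\lambda(\partial\ell_1)\cap I_\lambda(\partial\ell_2)=\varnothing,
\end{equation}
where $\partial\ell_i$ is the pair of endpoints of $\ell_i$.

Fix $x\in\lambda$. As $I_\lambda$ is onto and there are only countably many caps, we can choose two points of $\partial\OO$ that lie in no cap and have different images. They lie in the closure of $p(\lambda)$, and by (P2) they have half-disk neighborhoods with disjoint $Q_\lambda$-images. The slices bounding these half-disks satisfy \eqref{eq:apart}, and both meet the connected set $p(\lambda)$. The same slices, with a single radius, work for all points of $\wt M$ near $x$: compact paths in $\lambda$ can be pushed along the flow into nearby leaves, and \eqref{eq:apart} persists by Lemma~\ref{lem:continuity}. Equivariance and compactness of $M$ now give $C$.

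Suppose that the monotone map $\partial D_\lambda\to\partial_\infty\lambda$ is not injective. Then it collapses an arc, and this arc is uncountable. So $I_\lambda$ is constant on a neighborhood of some point $z\in\partial\OO$ that lies in no cap. Choose a half-disk neighborhood $H$ of $z$ with $I_\lambda$ constant on its ideal arc, and choose $x_n\in\lambda$ with $p(x_n)\to z$. Since $q_\lambda^{-1}(q_\lambda(z))=\{z\}$, Lemma~\ref{lem:shrink} shows that the shadow of $B_\lambda(x_n,C)$ lies in $\intr H$ for large $n$. Both slices associated with $x_n$ then meet $\intr H$. By Lemma~\ref{lem:convex}(1), each has an endpoint in $H$. This contradicts \eqref{eq:apart}.
\end{proof}

\begin{lem}\label{lem:local}
Let $s$ be an admissible section and $P$ a product region. There is $z\in\partial\OO$ with $s=\sigma_z$ over $P$.
\end{lem}

\begin{proof}
The leaves $\nu$ of $P$ have a common shadow, so they have a common disk $D=D_\nu$. By Proposition~\ref{prop:gaps} and Lemma~\ref{lem:continuity}, the maps $\partial D\to\partial_\infty\nu$ form a trivialization $P\times\partial D\cong E_\infty|_P$. Its constant sections are the restrictions of the $\sigma_z$.

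Given $\lambda\in P$, Lemma~\ref{lem:marker} provides a marker with constant end over an interval $J\subset P$ about $\lambda$. The group $G_\lambda$ fixes every leaf of $P$ and acts minimally on $\partial D$. So the translates of this marker give a dense family of constant marker ends over the same interval $J$. A continuous section that is not constant over $J$ crosses one of them. Hence $s$ is locally constant over $P$, and so constant.
\end{proof}

\section{Constructing the conjugacy}\label{sec:conjugacy}

One more lemma gives both the uniqueness in Theorem~\ref{thm:sections} and the compatibility of the cyclic orders.

\begin{lem}\label{lem:triples}
Any three distinct points of $\partial\OO$ have distinct images under some $I_\lambda$.
\end{lem}

\begin{proof}
Let $V\subset\partial\OO$ be a closed arc of positive length. Say that a leaf $\lambda$ \emph{collapses} $V$ if $I_\lambda$ is constant on $V$. By Proposition~\ref{prop:gaps} this means that $V$ lies in a cap of $\lambda$, so all leaves of a product region behave alike. Let $C(V)$ consist of the vertices and edges of $\Lambda^*$ whose leaves do not collapse $V$. We claim that $C(V)$ is a nonempty subtree.

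It is a subgraph, because a cap of a product region lies in a cap of each adjacent type-0 leaf. It is connected, because by Lemma~\ref{lem:oneside} an edge that separates two vertices of $C(V)$ cannot collapse $V$. Finally, choose a half-disk $H$ whose ideal arc lies in the interior of $V$, and a leaf whose shadow meets $H$. By Lemma~\ref{lem:convex}(2), no cap of this leaf contains $V$. So $C(V)$ is nonempty.

The three given points cut $\partial\OO$ into closed arcs $V_1,V_2,V_3$. For $i\neq j$, the union $C(V_i)\cup C(V_j)=C(V_i\cup V_j)$ is connected, so $C(V_i)$ and $C(V_j)$ meet. Three pairwise intersecting subtrees of a tree have a common vertex. A leaf $\lambda$ in that product region collapses no $V_i$, so the monotone map $I_\lambda$ is injective on the three points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
Let $s$ be admissible. For a product region $P$, put
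\[
Z_P=\{z\in\partial\OO:\ \sigma_z=s\text{ over }P\}.
\]
This set is closed, and it is nonempty by Lemma~\ref{lem:local}. If $z\in Z_P$, then by continuity $\sigma_z$ and $s$ also agree at every type-0 leaf adjacent to $P$.

We show by induction on the number of edges that, for each finite subtree $X\subset\Lambda^*$, the sets $Z_P$ with $P\in X$ have a common point. Removing an edge $\mu$ splits $X$ into two subtrees $X'$ and $X''$, one on each side of the leaf $\mu$. Let $z'$ and $z''$ be common points for these subtrees. Then
\[
I_\mu(z')=s(\mu)=I_\mu(z'').
\]
By Proposition~\ref{prop:gaps}, the two points are equal or lie in a common cap of $\mu$. By Lemma~\ref{lem:oneside}, $\sigma_{z'}$ and $\sigma_{z''}$ agree on all leaves on one side of $\mu$, say the side containing $X''$. Then $z'$ is a common point for all of $X$.

By compactness of $\partial\OO$, some $z$ lies in every $Z_P$, and then $s=\sigma_z$. Lemma~\ref{lem:triples} shows that $z$ is unique.
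\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (L1) and Theorem~\ref{thm:sections}, there is a unique map $T:LS\to\partial\OO$ with $s=\sigma_{T(s)}$ for all $s\in LS$. It is injective and satisfies $I_\lambda(T(s))=s(\lambda)=U_\lambda(s)$. It is equivariant because $g\cdot\sigma_z=\sigma_{gz}$.

Given three distinct sections in $LS$, Lemma~\ref{lem:triples} provides a leaf $\lambda$ at which their values are distinct. The sections have the cyclic order of these values by (L2). So do their images under $T$, because $I_\lambda$ is monotone. Thus $T$ preserves the cyclic order.

The image of $T$ is dense. Indeed, given an arc $[a,b]\subset\partial\OO$ and an interior point $z$, choose $\lambda$ so that $I_\lambda$ is injective on $\{a,z,b\}$. By (L1), some $s\in LS$ has $s(\lambda)=I_\lambda(z)$, and monotonicity gives $T(s)\in(a,b)$.

So $T$ is an isomorphism of cyclically ordered sets from $LS$ onto a dense subset of the circle $\partial\OO$. It therefore extends to a homeomorphism from the completion $\Sl$ onto $\partial\OO$. Equivariance and the identity $I_\lambda\circ T=U_\lambda$ pass from $LS$ to $\Sl$ by continuity.
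\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:right}]
The preceding proof uses only (L1) and (L2), and these hold equally for the rightmost sections.
\end{proof}

\end{document}
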